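\documentclass[10pt,reqno]{article}
\usepackage[b5paper,top=1.2in,left=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{MainThm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ox}{\otimes}
\newcommand{\lb}{\vec{\lambda}_b}
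\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Positive Casimirs of Split Real Quantum Groups\\ without Irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short algebraic proof of Ip's theorem that the generalized Casimir operators act on the positive representations $\cP_\lambda$ by Weyl characters, and hence by positive scalars bounded below by the dimensions of the fundamental representations. The original proof starts from the irreducibility of $\cP_\lambda$. We replace this by a dimension count: a nonzero $q$-difference operator in $N$ variables cannot kill a space of finitely supported functions that grows like $r^N$. The argument is the same for all Lie types and all $\lambda$, and it needs no operator theory and no cluster algebras.
\end{abstract}

{\small\textbf{Keywords.} Positive representation, Casimir operator, central character, $q$-difference operator, Verma module}

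\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{positive representations} $\cP_\lambda$ of a split real quantum group $\cU_q(\g_\R)$, and of its modular double, realize the Chevalley generators as positive operators on $L^2(\R^N)$. Here $N$ is the number of positive roots of the simple Lie algebra $\g$, and $\lambda\in\R_{\geq0}^n$ with $n$ the rank. These representations were studied in rank one by Ponsot and Teschner \cite{PT}, and were constructed by Frenkel and Ip \cite{FI} in type $A$ and by Ip \cite{Ip1,Ip2} in the remaining types.

In rank one, the spectrum of the Casimir operator governs the decomposition of tensor products. With the higher rank problem in view, Ip \cite{Ip3} considered the \emph{generalized Casimir operators}
\[
\bC_k=(1\ox\Tr|^q_{V_k})(RR_{21}),\qquad k=1,\dots,n,
\]
where $V_k$ is the $k$-th fundamental representation and $R$ is the universal $R$ matrix. The main result of \cite{Ip3} is the following (see Theorem \ref{main} and its corollaries below; the notation is fixed in Section \ref{sec:prelim}).

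\begin{MainThm}
For every $\lambda\in\R_{\geq0}^n$, the operator $\bC_k$ acts on $\cP_\lambda$ by the scalar
\[
C_k(\lambda)=\sum_{\mu}\dim V_k[\mu]\;e^{-4\pi\mu(\lb)}.
\]
In particular $C_k(\lambda)\geq\dim V_k>0$, and $C_k(\lambda)$ is given by the Weyl character formula.
\end{MainThm}

The proof in \cite{Ip3} has two halves. The first says that $\bC_k$ is a scalar, and it is deduced there, as in the later account \cite{IM}, from the irreducibility of $\cP_\lambda$. This is a substantial input. Irreducibility is stated in \cite{Ip1}. A complete proof of strong irreducibility was recently given by Ip and Tan \cite{IT} in type $A_n$, using a special cluster seed and the analysis of sums of unbounded operators, and they leave the other types to future work. The center can also be approached through the cluster theory of moduli spaces of local systems \cite{SS,GS,Sh}. The second half finds the scalar by testing $\bC_k$ on a \emph{virtual lowest weight vector}. This is a generalized function killed by the lowering operators of both factors of the modular double, and its position and weight are computed inductively from an identity for roots.

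We obtain both halves from a single vector, and we do not use the irreducibility of $\cP_\lambda$. The generators are $q$-difference operators, so they act on all functions on $\C^N$. Let $D=\bC_k-C_k(\lambda)$.
\begin{enumerate}
\item Reflecting one vector successively along the reduced word gives a point $c\in\C^N$ whose indicator function $\delta_c$ is killed by every $F_i$, and hence by $D$.
\item The terms of $C_k(\lambda)$ are positive, and this forces $\delta_c$ to generate a whole Verma module. So $D$ kills $r^N$ independent functions supported in a lattice box of side $O(r)$.
\item A nonzero $q$-difference operator kills only $O(r^{N-1})$ such functions. Hence $D=0$.
\end{enumerate}
The only facts about $\cP_\lambda$ that enter are the defining formulas for $F_i$ and $K_i$, and the fact that $E_i$ is a $q$-difference operator. The rest is textbook material on $\cU_q(\g)$.

The idea of step 1 is Ip's, and $c$ is his point of virtual lowest weight \cite[Section 5]{Ip3}. Our description of it makes the root identity, the induction, the distributions and the second factor of the modular double unnecessary. The construction of central elements by quantum traces, and their evaluation on extreme vectors, are classical \cite{D,RTF}. So is the use of central characters to show that a Verma module is simple. Step 3 is a growth comparison in the manner of Gelfand and Kirillov \cite{GK}. The contribution of this paper is the use of steps 2 and 3 in place of irreducibility, which we have not seen elsewhere.

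Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:sl2} illustrates the argument in rank one. Section \ref{sec:casimir} treats the Casimir operators. Steps 1 and 2 are carried out in Section \ref{sec:verma}, and step 3 in Section \ref{sec:cc}.

\section{Preliminaries}\label{sec:prelim}

Let $\bi=\sqrt{-1}$, and let $0<b<1$ with $b^2\notin\Q$. We write $q^x:=e^{\pi\bi b^2x}$, so that
\begin{equation}\label{irr}
x\in\Q\ \text{ and }\ q^x=1\quad\Longrightarrow\quad x=0.
\end{equation}

\subsection{Notation for roots and weights}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\fh$. For $1\leq i\leq n$ we have the simple roots $\alpha_i$, the simple coroots $H_i$, the fundamental weights $\omega_i$ and the fundamental coweights $W_i$. Thus $\alpha_j(H_i)=a_{ij}$ and $\alpha_j(W_i)=\omega_j(H_i)=\delta_{ij}$. The invariant form has $(\alpha,\alpha)=2$ on long roots, and it is rational on the weight lattice $P$. Put
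\[
b_i:=b\sqrt{(\alpha_i,\alpha_i)/2},\qquad q_i:=e^{\pi\bi b_i^2},\qquad \rho:=\sum_i\omega_i,\qquad\Gamma_+:=\sum_i\Z_{\geq0}\alpha_i.
\]
The Weyl group $W$ acts on $\fh$ by $s_ih=h-\alpha_i(h)H_i$. Its longest element $w_0$ has length $N$, the number of positive roots.

\begin{Def}
For $\lambda\in\R^n_{\geq0}$ we define two vectors in $\fh_\R$:
\[
\lb:=\sum_i\lambda_ib_iW_i,\qquad \varrho:=\sum_i(1+b_i^2)W_i.
\]
\end{Def}

Since $-w_0$ permutes the simple roots and preserves their lengths, we have $w_0\varrho=-\varrho$.

\subsection{The quantum group $\cU_q(\g)$}

The algebra $\cU=\cU_q(\g)$ is generated over $\C$ by $E_i$, $F_i$ and $K_\mu$ for $\mu\in P$. With $K_i:=K_{\alpha_i}$, the relations are $K_0=1$, $K_\mu K_\nu=K_{\mu+\nu}$,
\begin{gather*}
K_\mu E_j=q^{(\mu,\alpha_j)}E_jK_\mu,\qquad K_\mu F_j=q^{-(\mu,\alpha_j)}F_jK_\mu,\\
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
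\end{gather*}
and the quantum Serre relations. In the notation of \cite{Ip3}, $K_\mu$ is the product of fractional powers $\prod_iK_i^{\mu(W_i)}$. The $K_\mu$ are group-like, and
\[
\Delta(E_i)=1\ox E_i+E_i\ox K_i,\qquad \Delta(F_i)=K_i^{-1}\ox F_i+F_i\ox1.
\]
The antipode satisfies $S^2(E_i)=q_i^2E_i$, $S^2(F_i)=q_i^{-2}F_i$ and $S^2(K_\mu)=K_\mu$. The subalgebras generated by the $E_i$ and by the $F_i$ are graded by weight, and we write them as $\cU^\pm=\bigoplus_{\beta\in\Gamma_+}\cU^\pm_{\pm\beta}$.

We quote three standard facts, valid because $q$ is not a root of unity \cite{Ja,CP,APW}.
\begin{itemize}
\item \emph{PBW basis.} There are $N$ root vectors $E_{\beta_1},\dots,E_{\beta_N}\in\cU^+$ such that the monomials $E_{\beta_1}^{k_1}\cdots E_{\beta_N}^{k_N}$ form a basis of $\cU^+$.
\item \emph{Verma modules.} For each character of the group $\{K_\mu\}$, the universal module generated by a vector $y$ of that weight with all $F_iy=0$ is free of rank one over $\cU^+$, with generator $y$.
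\item \emph{Characters.} A finite dimensional module $V=\bigoplus_{\mu\in P}V[\mu]$, where $K_\nu$ acts on $V[\mu]$ by $q^{(\nu,\mu)}$, has the same weight multiplicities as the corresponding $\g$-module.
\end{itemize}
Throughout, $V$ denotes a nonzero module of the last kind, and $V_k$ is the simple one of highest weight $\omega_k$.

\subsection{Positive representations}

Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$. Let $v=(v_1,\dots,v_N)$ be the coordinates on $\C^N$, and let $p_t=\frac1{2\pi\bi}\frac{\partial}{\partial v_t}$. The shift $T_t=e^{2\pi b_{i_t}p_t}$ is given by
\[
(T_t\phi)(v)=\phi(v_1,\dots,v_t-\bi b_{i_t},\dots,v_N).
\]

\begin{Def}
A \emph{$q$-difference operator} is a finite sum
\[
D=\sum_{m\in\Z^N}T^m\,a_m(v),\qquad T^m:=T_1^{m_1}\cdots T_N^{m_N},
\]
where each $a_m$ is a linear combination of functions $\exp(\pi\sum_tk_tb_{i_t}v_t)$ with $k\in\Q^N$. These operators form an algebra $\cD$, which acts on the space of \emph{all} functions $\C^N\to\C$.
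\end{Def}

Let $\cW$ be the span of the entire functions $P(v)\exp\sum_t(-x_tv_t^2+z_tv_t)$, where $P$ is a polynomial, $x_t>0$ and $z_t\in\C$. This space is preserved by $\cD$ and is dense in $L^2(\R^N)$. As in \cite{Ip3}, it is the domain on which elements of $\cU$ act. Define affine functions of $v$ by
\begin{equation}\label{hL}
h_t:=2\lb+\sum_{s\leq t}b_{i_s}v_sH_{i_s}\in\fh,\qquad L_t:=\tfrac12\alpha_{i_t}(h_{t-1}+h_t),
\end{equation}
for $0\leq t\leq N$ and $1\leq t\leq N$ respectively. Written out,
\[
L_t=2b_{i_t}\lambda_{i_t}+\sum_{s<t}a_{i_s,i_t}b_{i_s}v_s+b_{i_t}v_t.
\]
The next statement is the construction of $\cP_\lambda$, and we use it as the definition.

\begin{Thm}[\cite{Ip1,Ip2}; see also {\cite[Theorem 4.14]{Ip4}}]\label{construction}
For a suitable reduced expression of $w_0$, the positive representation $\cP_\lambda$ is an action of $\cU$ on $\cW$ in which each $E_i$ is a $q$-difference operator, and
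\begin{align}
2\sin(\pi b_i^2)\,F_i&=\sum_{t:\,i_t=i}\left(e^{\pi(L_t+2b_ip_t)}+e^{\pi(-L_t+2b_ip_t)}\right)\nonumber\\
&=\sum_{t:\,i_t=i}T_t\cdot2\cosh\left(\pi L_t+\tfrac{\pi\bi}2b_i^2\right),\label{F}\\
K_\mu&=e^{-\pi\mu(h_N)}.\label{K}
\end{align}
The other reduced expressions give unitarily equivalent representations.
\end{Thm}

We may therefore work with any one expression for which this description holds.

For $D\in\cD$, the value $(D\phi)(v)$ depends on only finitely many values of $\phi$, and an element of $\cW$ can take prescribed values on any finite set. Hence an operator in $\cD$ that kills $\cW$ kills every function. It follows that $\cP_\lambda$ is given by an algebra homomorphism
\[
\pi_\lambda:\cU\longrightarrow\cD,
\]
and that $\cU$ acts through $\pi_\lambda$ on all functions on $\C^N$.

\subsection{The universal $R$ matrix}

We need only two properties of $R$ \cite{Ja,CP}. The first is the braiding relation $\Delta'(x)R=R\Delta(x)$, where $\Delta'$ is the opposite coproduct. The second is its triangular shape
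\begin{equation}\label{R}
R=\bQ\Big(1\ox1+\sum_{0\neq\beta\in\Gamma_+}\Theta_\beta\Big),\qquad \Theta_\beta\in\cU^+_\beta\ox\cU^-_{-\beta}.
\end{equation}
Here $\bQ=\bQ_{21}=\prod_iq_i^{H_i\ox W_i}$ acts on $M\ox V[\mu]$ as $K_\mu\ox1$, for any $\cU$-module $M$. When the second factor acts on $V$, both $R$ and $R_{21}$ become elements of $\cU\ox\mathrm{End}(V)$.

\section{The case of $\cU_q(\mathfrak{sl}(2,\R))$}\label{sec:sl2}

In rank one the Casimir can be computed directly \cite{PT}. We treat it by our method as an illustration, and this section is not used later. With $\be=2\sin(\pi b^2)E$ and $\bff=2\sin(\pi b^2)F$ we have
\begin{align*}
\be&=T^{-1}\cdot2\cosh\left(\pi bv-\tfrac{\pi\bi}2b^2\right),& K&=e^{-2\pi b(v+\lambda)},\\
\bff&=T\cdot2\cosh\left(\pi b(v+2\lambda)+\tfrac{\pi\bi}2b^2\right),& \bC&=\be\bff-q^{-1}K-qK^{-1}.
\end{align*}
Let $\delta_c$ be the indicator function of the point $c=-2\lambda-\frac\bi2(b+b^{-1})$. Then $\bff\delta_c=0$ and $K\delta_c=-qe^{2\pi b\lambda}\delta_c$. So $D=\bC-2\cosh(2\pi b\lambda)$ kills $\delta_c$, and therefore kills every $\be^m\delta_c$. For $m\geq1$,
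\[
\be\,\delta_{c-\bi b(m-1)}=2\bi\sinh(2\pi b\lambda+\pi\bi b^2m)\,\delta_{c-\bi bm}\neq0.
\]
Now $D$ is multiplication by a Laurent polynomial in $e^{\pi bv}$, and we have found infinitely many of its roots. Hence $D=0$.

In higher rank, $\delta_c$ no longer generates individual indicator functions. It is enough, however, to know how many independent functions it generates.

\section{Generalized Casimir operators}\label{sec:casimir}

\begin{Def}
Let $u$ act on $V[\mu]$ by $e^{2\pi\bi\mu(\varrho)}$, and put $\Tr|_V^q(x):=\Tr|_V(xu^{-1})$. We define
\[
\bC_V:=(1\ox\Tr|^q_V)(RR_{21})\in\cU,\qquad \bC_k:=\bC_{V_k}.
\]
\end{Def}

This $u$ is the element $\prod_i(q_i^{2W_i})^{1+b_i^{-2}}$ of \cite[Section 4]{Ip3}, so the $\bC_k$ are exactly the operators considered there. The next two lemmas are classical \cite{D,RTF}, and we include the proofs to check the conventions.

\begin{Lem}\label{central}
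The element $\bC_V$ is central in $\cU$.
\end{Lem}

\begin{proof}
Form tensor products and duals with the Hopf structure $(\Delta',S^{-1})$. By the braiding relation, $RR_{21}$ is a module endomorphism of $M\ox V$ for any module $M$. Since $e^{2\pi\bi\alpha_i(\varrho)}=q_i^2$, we have $S^{-2}(x)=u^{-1}xu$ on $V$. So the map $V\ox V^*\to\C$ given by $z\ox\xi\mapsto\xi(u^{-1}z)$ is a module map, as is the canonical map $\C\to V\ox V^*$. The composite
\[
M\longrightarrow M\ox V\ox V^*\xrightarrow{\ RR_{21}\ox1\ }M\ox V\ox V^*\longrightarrow M
\]
is the action of $\bC_V$, which is therefore a module map. Take $M=\cU$.
\end{proof}

\begin{Lem}\label{HC}
Let $y$ be a vector in a $\cU$-module $M$ with $F_iy=0$ for all $i$. Then
\[
\bC_V\,y=\sum_\mu\dim V[\mu]\;e^{-2\pi\bi\mu(\varrho)}K_{2\mu}\,y.
\]
\end{Lem}

\begin{proof}
Let $z\in V[\mu]$. By \eqref{R}, $R_{21}(y\ox z)=K_\mu y\ox z$. Applying $R$ gives $K_{2\mu}y\ox z$ plus terms in $M\ox V[\mu-\beta]$ with $\beta\neq0$. The latter terms do not contribute to the trace.
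\end{proof}

\section{A Verma module of finitely supported functions}\label{sec:verma}

For $c\in\C^N$, let $\delta_c$ be the function equal to $1$ at $c$ and to $0$ elsewhere.

\begin{Lem}\label{point}
There is a point $c\in\C^N$ such that, for all $i$ and all $\mu\in P$,
\[
F_i\delta_c=0,\qquad K_{2\mu}\delta_c=e^{2\pi\bi\mu(\varrho)}\,e^{-4\pi\mu(w_0\lb)}\,\delta_c.
\]
\end{Lem}

\begin{proof}
Put $\gamma_0=2\lb+\frac\bi2\varrho$ and $\gamma_t=s_{i_t}\gamma_{t-1}$. Since $\gamma_t-\gamma_{t-1}$ is a multiple of $H_{i_t}$, by \eqref{hL} there is a point $c$ with $h_t(c)=\gamma_t-\frac\bi2\varrho$ for all $t$. As $\alpha_{i_t}(\gamma_{t-1}+\gamma_t)=0$, we get $L_t(c)=-\frac\bi2(1+b_{i_t}^2)$. So each hyperbolic cosine in \eqref{F} takes the value $\cosh(-\frac{\pi\bi}2)=0$ at $c$. Finally $\gamma_N=w_0\gamma_0$, so $h_N(c)=2w_0\lb-\bi\varrho$, and we substitute this in \eqref{K}.
\end{proof}

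We fix this point $c$ from now on.

\begin{Prop}\label{free}
The map $\cU^+\to\cU^+\delta_c$ given by $x\mapsto x\delta_c$ is injective.
\end{Prop}

\begin{proof}
Let $M=\cU^+y$ be the Verma module whose lowest weight vector $y$ has the same weight as $\delta_c$. There is a module map with $y\mapsto\delta_c$, so it suffices to show that $M$ is simple.

By \eqref{irr}, the spaces $\cU^+_\beta y$ have distinct weights. Hence a nonzero submodule contains some $0\neq y'\in\cU^+_\beta y$. Taking $\beta$ of least height, we have $F_iy'=0$ for all $i$. The central element $\bC_k$ acts on $M$ by a single scalar, and Lemma \ref{HC} computes this scalar on both $y$ and $y'$. By Lemma \ref{point},
\[
\sum_\mu A_\mu=\sum_\mu A_\mu\,q^{2(\mu,\beta)},\qquad A_\mu:=\dim V_k[\mu]\;e^{-4\pi\mu(w_0\lb)}>0,
\]
where $\mu$ runs over the weights of $V_k$. Since $|q^{2(\mu,\beta)}|=1$, comparing real parts gives $q^{2(\mu,\beta)}=1$ for each such $\mu$. In particular $(\omega_k,\beta)=0$ by \eqref{irr}. This holds for every $k$, so $\beta=0$ and the submodule contains $y$.
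\end{proof}

\section{Central characters}\label{sec:cc}

For $m\in\Z^N$, the function $\delta^m:=T^m\delta_c$ is the indicator function of the point $c^m:=(c_t+\bi b_{i_t}m_t)_{t=1}^N$. Let $\cB_r$ be the span of the $\delta^m$ with all $|m_t|\leq r$.

\begin{Lem}\label{count}
If $0\neq D\in\cD$, then $\dim(\cB_r\cap\ker D)=O(r^{N-1})$ as $r\to\infty$.
\end{Lem}

\begin{proof}
Order $\Z^N$ lexicographically, and let $T^{m'}a(v)$, with $a\neq0$, be the top term of $D$. Suppose that $0\neq\phi\in\cB_r$ has top term $\phi_m\delta^m$. The coefficient of $\delta^{m+m'}$ in $D\phi$ is $\phi_m\,a(c^m)$. So if $D\phi=0$, then $m$ lies in
\[
Z_r:=\{m\in\Z^N:\ a(c^m)=0\ \text{ and all }|m_t|\leq r\}.
\]
Thus an element of $\cB_r\cap\ker D$ whose coefficients vanish on $Z_r$ is zero, and $\dim(\cB_r\cap\ker D)\leq|Z_r|$.

For some integer $d>0$, the function $a$ is a nonzero Laurent polynomial in the variables $e^{\pi b_{i_t}v_t/d}$. At $c^m$, the $t$-th variable equals $e^{\pi b_{i_t}c_t/d}\,e^{\pi\bi b_{i_t}^2m_t/d}$, and by \eqref{irr} it takes $2r+1$ distinct values as $m_t$ varies. A nonzero polynomial of degree $e$ has at most $e(2r+1)^{N-1}$ zeros on a product of $N$ sets of size $2r+1$ (the Schwartz--Zippel bound \cite{Sc}). After multiplying $a$ by a monomial, this gives $|Z_r|=O(r^{N-1})$.
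\end{proof}

\begin{Thm}\label{main}
For every $\lambda\in\R^n_{\geq0}$ and every $V$, the operator $\bC_V$ acts on $\cP_\lambda$ by the scalar
\begin{equation}\label{value}
C_V(\lambda)=\sum_\mu\dim V[\mu]\;e^{-4\pi\mu(\lb)}.
\end{equation}
\end{Thm}

\begin{proof}
Let $D=\pi_\lambda(\bC_V)-C_V(\lambda)\in\cD$. Weight multiplicities are $W$-invariant, so the sum \eqref{value} is unchanged when $\lb$ is replaced by $w_0\lb$. Hence $D\delta_c=0$ by Lemmas \ref{HC} and \ref{point}. Since $\bC_V$ is central, $D$ kills the $r^N$ functions
\[
E_{\beta_1}^{k_1}\cdots E_{\beta_N}^{k_N}\,\delta_c,\qquad 0\leq k_1,\dots,k_N<r.
\]
They are linearly independent by Proposition \ref{free}. Choose $\ell\geq1$ so that every shift $T^m$ occurring in the $N$ operators $\pi_\lambda(E_{\beta_j})$ has all $|m_t|\leq\ell$. Then these functions lie in $\cB_{N\ell r}$, so
\[
\dim(\cB_{N\ell r}\cap\ker D)\geq r^N\qquad\text{for all }r\geq1.
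\]
By Lemma \ref{count}, $D=0$ in $\cD$. In particular $\bC_V=C_V(\lambda)$ on $\cW$, and the closure of $\bC_V$ is this scalar on $L^2(\R^N)$.
\end{proof}

\begin{Cor}
We have $C_V(\lambda)\geq\dim V>0$. For $V=V_k$, equality holds only at $\lambda=0$.
\end{Cor}

\begin{proof}
The vector $\sum_\mu\dim V[\mu]\,\mu$ is $W$-invariant, hence zero. Now apply $e^x\geq1+x$ to each term of \eqref{value}. Equality requires $\mu(\lb)=0$ for every weight $\mu$ of $V$, and the weights of $V_k$ span $\fh^*$.
\end{proof}

\begin{Cor}
If all $\lambda_i>0$, then the scalar $C_k(\lambda)=C_{V_k}(\lambda)$ equals
\[
\frac{\sum_{w\in W}\sgn(w)\,e^{-4\pi(\omega_k+\rho)(w\lb)}}{\prod_{\alpha>0}\left(e^{-2\pi\alpha(\lb)}-e^{2\pi\alpha(\lb)}\right)}.
\]
For the remaining $\lambda\in\R^n_{\geq0}$, it is the limit of this expression.
\end{Cor}

\begin{proof}
The sum \eqref{value} is the character of the $k$-th fundamental $\g$-module at $\exp(-4\pi\lb)$, and it is continuous in $\lambda$. Apply the Weyl character formula.
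\end{proof}

This completes the proof of the Main Theorem.

\begin{Rem}
Any central element of $\cU$ acts on the Verma module of Proposition \ref{free} by a scalar. The proof of Theorem \ref{main} shows that it acts on $\cP_\lambda$ by the same scalar, so the argument determines the whole central character without a list of generators of the center. It makes no claim about the strong irreducibility of $\cP_\lambda$ studied in \cite{IT}.
\end{Rem}

\end{document}
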